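# The exact $L^p$ range of the wave operators for $(-\Delta)^m+V$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every order $m$, every dimension $n$ and every combination of zero-energy resonances and eigenfunctions, we determine the exponents $1<p<\infty$ for which the wave operators of $(-\Delta)^m+V$ are bounded on $L^p(\mathbb R^n)$. The answer is one formula in the decay rates of the zero-energy solutions. The decay required of $V$ does not depend on the threshold type, and no resolvent expansion at zero is used.

## 1. Introduction

Let $m,n\ge1$, $H_0=(-\Delta)^m$ and $H=H_0+V$ on $L^2(\mathbb R^n)$, where $V$ is real and $|V(x)|\le C\langle x\rangle^{-\beta}$. Let $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$.

### Known results

Assume here that $H$ has no positive eigenvalues. For even $n\le4m$, Cheng, Soffer, Wu and Yao [4] classify the threshold by a type $0\le\mathbf k\le m_n+1$, the last type being a zero eigenvalue. They assume $\beta>4m-n+4\mathbf k+6$ if $n\le2m$, and $\beta>n+4\mathbf k+5$ if $n>2m$, with some smoothness if $n=4m$. For explicit $k_c$ and $p_{\mathbf k}$ they prove:

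- boundedness for $1<p<\infty$ if $\mathbf k\le k_c$;
- boundedness for $1<p<p_{\mathbf k}$ and unboundedness for $p>p_{\mathbf k}$ if $k_c<\mathbf k<m_n$;
- boundedness for $1<p\le2$ if $\mathbf k\ge m_n$, which is sharp when a resonance of the top kind is present.

Their paper [5] treats odd $n<4m$ similarly, with the range $1<p<2n/(n-1)$ in the eigenvalue case.

For $n>2m$, Erdoğan and Green [6] treat a regular threshold. Erdoğan, Green and LaMaster [7] give sufficient moment conditions when zero is an eigenvalue and there is no resonance. Finer results are known for $m=2$ and $n=1,3,4$ [8, 12]; for instance, [8] proves failure at $p=4$ for a $p$-wave resonance in $\mathbb R^4$. For $m=1$ the classification is essentially complete; see [3, 14] and their references.

### New results

Let $X_\sigma$ be the space with norm $\|\langle x\rangle^{\sigma-n/2}u\|_2$. A *zero-energy solution* is a function $\psi\in\bigcup_\sigma X_\sigma$ with $H\psi=0$. Its *order* is
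$$d(\psi)=\sup\{\sigma:\psi\in X_\sigma\}.$$
By Lemma 3 this is an integer or $+\infty$. If $0<d(\psi)<\infty$, then $\psi$ decays like $|x|^{-d(\psi)}$ in the mean. Define
$$s=\max\Big(0,\ \sup_\psi\min\{d(\psi),\,n-d(\psi)\}\Big)\in\{0,1,\dots,\lfloor n/2\rfloor\},$$
and put $n/0=\infty$. Fix a radial $\chi\in C_c^\infty(\mathbb R^n)$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$, and $\chi=0$ for $|x|\ge2$.

**Theorem 1.** *Let $\beta>\max(2m,\,n+\frac32)$. There is $\lambda_0>0$ such that $H$ has no eigenvalue in $(0,(4\lambda_0)^{2m}]$. For every such $\lambda_0$ and every $1<p<\infty$, the operators $W_\pm\chi(D/\lambda_0)$ are bounded on $L^p$ if and only if*
$$p=2\quad\text{or}\quad p<n/s. \tag{1}$$

**Theorem 2.** *Let $\beta>\max(2m,\,n+\frac32)$, and suppose that $H$ has no positive eigenvalues. If $n>2m$, assume also* (HE) *below. Then, for $1<p<\infty$, the operators $W_\pm$ are bounded on $L^p$ if and only if* (1) *holds.*

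Condition (HE) is the hypothesis of the known high-energy bound:

> **(HE)** $\beta>n+4$ for even $n$, and $\beta>n+5$ for odd $n$. Moreover, for some small $\epsilon>0$: if $n=4m-1$, then $\langle D\rangle^\epsilon(\langle x\rangle^{1+\epsilon}V)\in L^2$; if $n\ge4m$, then $\mathcal F(\langle x\rangle^bV)\in L^{\frac{n-1-\epsilon}{n-2m-\epsilon}}$ for some $b>\frac{2n-4m}{n-1-\epsilon}+\epsilon$.

Equivalently, $W_\pm$ are always bounded for $1<p\le2$. For $2<p<\infty$ they are bounded exactly when no zero-energy solution has $n/p\le d(\psi)\le n/p'$.

The hypotheses of [4] imply those of Theorem 2. By the definitions in [4], $s=0$ if $\mathbf k\le k_c$, $n/s=p_{\mathbf k}$ if $k_c<\mathbf k<m_n$, and a top resonance is a solution of order $n/2$. So Theorem 2 contains the main theorems of [4]. It goes beyond the results above in three ways.

1. **The critical exponent.** The wave operators are unbounded at $p=p_{\mathbf k}$. This was left open in [4] and [5].
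2. **Zero eigenvalues.** We obtain the exact range, with or without resonances, in every dimension. For even $n$ without a top resonance, the range $1<p\le2$ of [4] grows to $1<p<n/s$, where $n/s\ge2n/(n-2)$. In particular, an eigenfunction of order $n/2+1$ does not force unboundedness for all $p>2$, contrary to an unproved remark in [4].
3. **Decay of $V$.** For even $n\le2m$ with a zero eigenvalue, [4] needs $\beta>8m-n+14$. For $n\le2m-2$ we need only $\beta>2m$, for every threshold type, and $2m$ is the scaling-critical rate.

If $s>0$, interpolation also gives unboundedness on $L^\infty$. We do not treat $p=1$, or $p=\infty$ when $s=0$.

### Method and credits

Section 3 applies the weighted elliptic theory of Kondrat'ev and Lockhart–McOwen [11] at zero energy. Section 4 proves a limiting absorption principle that is uniform under rescaling, whatever the threshold type. It combines Agmon's compactness argument [1] with a virial argument; rescaling to study low energies goes back to [2].

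Section 5 writes $W_-$ as a superposition of translates of model operators, following Yajima's method as used in [8]. We bound the models by treating them as functions of the dilation group, in the spirit of [13]. Section 6 proves necessity. The eigenprojection appears as an obstruction in [14], and the idea of contradicting an estimate transferred by intertwining is from [4, 5].

## 2. Preliminaries

Since $W_+f=\overline{W_-\bar f}$, we consider only $W_-$. Put
$$J=1-\chi,\qquad \delta=\beta-2m>0,\qquad N=\lfloor n/2\rfloor+1.$$
Then $\beta>N+\frac{n+1}2\ge N+1$.

Write $B_R=\{|x|<R\}$ and $A_R=\{R<|x|<2R\}$. Let $\mathcal H^k$ be the $L^2$ Sobolev space, $\mathcal H^k_a=\langle x\rangle^{-a}\mathcal H^k$ and $L^2_a=\mathcal H^0_a$. The norm of $b(D)$ on $L^p$ is $\|b\|_{M_p}$. It is dilation invariant, and $\|b\|_{M_p}\le\|b\|_{M_1}\lesssim\|b\|_{\mathcal H^N}$. Let $\mathcal R_0(z)$ and $\mathcal R(z)$ be the resolvents of $H_0$ and $H$, and let $e_\xi(x)=e^{ix\cdot\xi}$.

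We use the following known facts.

**(F1)** If $\Omega'\Subset\Omega$, then $\|u\|_{\mathcal H^{2m}(\Omega')}\lesssim\|u\|_{L^2(\Omega)}+\|H_0u\|_{L^2(\Omega)}$.

**(F2)** Let $a>j+\frac12$. Then $\partial_z^j\mathcal R_0(z):\mathcal H^k_a\to\mathcal H^{k+2m(j+1)}_{-a}$ extends norm-continuously from $\operatorname{Im}z>0$ to $\mathbb R\setminus\{0\}$, and
$$\|\partial_\lambda^j\mathcal R_0(\lambda^{2m}+i0)\|_{L^2_a\to L^2_{-a}}\lesssim\lambda^{1-2m}\qquad(\lambda\ge1).$$
This follows from the classical case $m=1$ (see [1, 9]) by factoring $|\xi|^2-\lambda^2$ out of $|\xi|^{2m}-\lambda^{2m}$.

**(F3)** [1, 10] The wave operators exist and are complete, and $H$ has no singular continuous spectrum. For $a>\frac12$, $\mathcal R(z):L^2_a\to L^2_{-a}$ extends continuously to the positive energies that are not eigenvalues. Put $\phi_\xi=e_\xi-\mathcal R(|\xi|^{2m}+i0)Ve_\xi$. If $\hat f\in C_c^\infty$ is supported at such energies, then
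$$W_-f=f-(2\pi)^{-n}\int\mathcal R_0(|\xi|^{2m}+i0)V\phi_\xi\,\hat f(\xi)\,d\xi. \tag{2}$$

**(F4)** If $n>2m$, (HE) holds and $H$ has no positive eigenvalues, then $W_\pm J(D)$ is bounded on every $L^p$. See [6], and the statement for all $m\ge1$ in the introduction of the second paper in [7].

For $\lambda>0$ set
$$V_\lambda=\lambda^{-2m}V(\cdot/\lambda),\qquad H_\lambda=H_0+V_\lambda,\qquad \mathcal R_\lambda(z)=(H_\lambda-z)^{-1}.$$
Then $H_\lambda$ is unitarily equivalent to $\lambda^{-2m}H$. With $\rho_\lambda=(\lambda^2+|x|^2)^{1/2}$ we have
$$|V_\lambda|\lesssim\lambda^\mu\rho_\lambda^{-2m-\mu}\qquad(0\le\mu\le\delta). \tag{3}$$
Finally, put
$$\|u\|_{\sigma,\lambda}=\|\rho_\lambda^{\sigma-n/2}u\|_2=\lambda^\sigma\|u(\lambda\,\cdot)\|_{X_\sigma}.$$

## 3. Zero energy

Write $x=e^t\omega$ with $|\omega|=1$. On spherical harmonics of degree $\ell$ (with $\ell\in\{0,1\}$ if $n=1$), the operator $|x|^{2m}H_0$ acts as $Q_\ell(\partial_t)$, where
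$$Q_\ell(\zeta)=(-1)^m\prod_{j=0}^{m-1}(\zeta-2j-\ell)(\zeta-2j+\ell+n-2).$$
The roots are integers of multiplicity at most two. Negative roots are simple and at most $2m-n$. Each integer is a root for only finitely many $\ell$.

For $d\in\mathbb Z$, let $\mathcal P_d$ be the finite-dimensional space of solutions of $H_0h=0$ on $\mathbb R^n\setminus\{0\}$ of the form
$$h=|x|^{-d}\big(a_0(\omega)+a_1(\omega)\log|x|\big).$$
Put $\Lambda h=|x|^{-d}a_1(\omega)\in\mathcal P_d$. Then
$$h(t\,\cdot)=t^{-d}\big(h+(\log t)\Lambda h\big),\qquad\Lambda^2=0,\qquad\Lambda=0\ \text{ if }d>0. \tag{4}$$

Let $\dot X_\sigma$ have the norm $\||x|^{\sigma-n/2}u\|_2=\|e^{\sigma t}u\|_{L^2(dt\,d\omega)}$. On the line $\operatorname{Re}\zeta=-\sigma$ we have $|Q_\ell(\zeta)|\ge\operatorname{dist}(\sigma,\mathbb Z)^{2m}$. Plancherel's theorem in $t$ therefore gives:

**(M)** If $\sigma\notin\mathbb Z$ and $g\in\dot X_{\sigma+2m}$, there is exactly one $w\in\dot X_\sigma$ with $H_0w=g$ on $\mathbb R^n\setminus\{0\}$. It satisfies $\|w\|_{\dot X_\sigma}\lesssim\|g\|_{\dot X_{\sigma+2m}}$.

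**Lemma 3.** *Let $\psi$ be a zero-energy solution of finite order $d$, and let $\epsilon_0=\frac12\min(\delta,1)$. Then $d\in\mathbb Z$, and there is a unique "leading term" $\operatorname{lt}\psi\in\mathcal P_d$ with $J(\psi-\operatorname{lt}\psi)\in X_{d+\epsilon_0}$. It is nonzero.*

*Proof.* Choose non-integers $\sigma<d<\sigma'$ with $\sigma'-\sigma<\delta$, such that $[\sigma,\sigma']$ contains no integer other than possibly $d$. Then $J\psi\in\dot X_\sigma$ and
$$H_0J\psi=-JV\psi+[H_0,J]\psi\in\dot X_{\sigma'+2m}.$$
By (M), there is $w\in\dot X_{\sigma'}$ such that $h=J\psi-w$ solves $H_0h=0$ away from the origin.

Each spherical harmonic component of $h$ is an exponential polynomial in $t$. It lies in $e^{-\sigma t}L^2$ on $t>0$ and in $e^{-\sigma't}L^2$ on $t<0$. So only roots in $(-\sigma',-\sigma)$ occur. Also $h\ne0$, because $\psi\notin X_{\sigma'}$. Hence $d\in\mathbb Z$ and $h\in\mathcal P_d$.

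We may now take $\sigma'=d+\epsilon_0$. Uniqueness holds because $Jh\notin X_{d+\epsilon_0}$ for nonzero $h\in\mathcal P_d$. ∎

If $0<d=d(\psi)<\infty$, the leading term is homogeneous. For large $R$ this gives $\|\psi\|_{L^2(A_R)}\lesssim R^{n/2-d}$ and $\|\psi\|_{L^1(A_R)}\gtrsim R^{n-d}$. By Hölder's inequality on dyadic annuli,
$$\psi\notin L^q\quad\text{if }1\le q<\infty\text{ and }0<d(\psi)\le n/q. \tag{5}$$
In particular, the $L^2$ kernel $\ker H$ consists of the solutions of order greater than $n/2$.

Let $\mathcal N_\sigma=\{\psi\in X_\sigma:H\psi=0\}$.

**Lemma 4.** *If $\sigma\notin\mathbb Z$, then $\dim\mathcal N_\sigma<\infty$, and $\operatorname{dist}_{X_\sigma}(u,\mathcal N_\sigma)\lesssim\|Hu\|_{X_{\sigma+2m}}$ for $u\in X_\sigma$.*

*Proof.* Apply (M) to $Ju$, and (F1) to $[H_0,J]u$. This gives
$$\|u\|_{X_\sigma}\lesssim\|Hu\|_{X_{\sigma+2m}}+\|u\|_{X_{\sigma-\delta}}.$$
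Suppose $u_k$ is bounded in $X_\sigma$ and $Hu_k\to0$ in $X_{\sigma+2m}$. By (F1) and Rellich's theorem, a subsequence converges in $X_{\sigma-\delta}$. By the displayed estimate, it converges in $X_\sigma$, to an element of $\mathcal N_\sigma$. So the unit ball of $\mathcal N_\sigma$ is compact, and no such sequence consists of unit vectors orthogonal to $\mathcal N_\sigma$. ∎

By scaling, for every $\lambda>0$ and every compactly supported $u\in\mathcal H^{2m}$ there is $\Psi\in\mathcal N_\sigma$ with
$$\|u-\Psi(\cdot/\lambda)\|_{\sigma,\lambda}\le C_\sigma\|H_\lambda u\|_{\sigma+2m,\lambda}. \tag{6}$$

The number $s$ enters the proof of boundedness only through the next lemma.

**Lemma 5.** *Let $s<\sigma<s+\frac12$, and let $I\subset(0,\infty)$ be compact. Uniformly for $0<\lambda\le1$, $E\in I$ and $u\in\mathcal H^{2m}$ supported in $\overline{B_2}$,*
$$\|u\|_{\sigma,\lambda}\lesssim\|(H_\lambda-E)u\|_{\sigma,\lambda}+\|u\|_2.$$

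*Proof.* Since $\rho_\lambda\le3$ on $B_2$, this is trivial if $s=n/2$. Otherwise $\sigma<n/2$.

Every $\psi\in\mathcal N_\sigma$ has $d(\psi)>s$. By the definition of $s$, this forces $d(\psi)\ge n-s>n-\sigma$. So $\mathcal N_\sigma\subset X_{n-\sigma}\subset L^2$. As $X_{n-\sigma}$ is dual to $X_\sigma$, the $L^2$-orthogonal projection $P$ onto $\mathcal N_\sigma$ is bounded on $X_\sigma$. By Lemma 4, $U=u(\lambda\,\cdot)$ satisfies
$$\|U-PU\|_{X_\sigma}\lesssim\|HU\|_{X_{\sigma+2m}}.$$

Let $g=(H_\lambda-E)u$, so that $g(\lambda\,\cdot)=\lambda^{-2m}HU-EU$. Since $PHU=0$, we have $PU=-E^{-1}P[g(\lambda\,\cdot)]$. Therefore
$$\|u\|_{\sigma,\lambda}\lesssim\|Eu+g\|_{\sigma+2m,\lambda}+\|g\|_{\sigma,\lambda}\lesssim\|u\|_{\sigma+2m,\lambda}+\|g\|_{\sigma,\lambda}.$$
Splitting at $\rho_\lambda=\epsilon$ gives $\|u\|_{\sigma+2m,\lambda}\le\epsilon^{2m}\|u\|_{\sigma,\lambda}+C_\epsilon\|u\|_2$. Take $\epsilon$ small and absorb the first term. ∎

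## 4. A scale-uniform limiting absorption principle

**Proposition 6.** *Let $I\subset\mathbb R\setminus\{0\}$ be compact and $a>\frac12$. There are $\lambda_1,C>0$ such that*
$$\|\mathcal R_\lambda(z)\|_{L^2_a\to L^2_{-a}}\le C\qquad(0<\lambda\le\lambda_1,\ \operatorname{Re}z\in I,\ \operatorname{Im}z>0).$$

*Proof.* We may assume $a\le1$. If the claim fails, there are $\lambda_k\to0$, $z_k\to E\in I$ with $\operatorname{Im}z_k>0$, and $u_k\in\mathcal H^{2m}$ such that
$$\|u_k\|_{L^2_{-a}}=1,\qquad f_k:=(H_{\lambda_k}-z_k)u_k\to0\ \text{ in }L^2_a.$$
We pass to subsequences freely.

*Step 1: the limit away from the origin.* By (3) and (F1), $u_k$ converges in $\mathcal H^{2m-1}_{\rm loc}(\mathbb R^n\setminus\{0\})$ to some $u\in L^2_{-a}$. Away from the origin, $u$ is smooth and $H_0u=Eu$. In $L^2_a$ we have
$$g_k:=(H_0-z_k)Ju_k=Jf_k-JV_{\lambda_k}u_k+[H_0,J]u_k\longrightarrow g:=[H_0,J]u\in C_c^\infty.$$
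By (F2), $Ju_k\to Ju=\mathcal R_0(E+i0)g$ in $L^2_{-a}$. Moreover,
$$|\operatorname{Im}\langle Ju_k,g_k\rangle|=\operatorname{Im}z_k\,\|Ju_k\|_2^2\le\operatorname{Im}z_k\,\|u_k\|_2^2=|\operatorname{Im}\langle u_k,f_k\rangle|\to0.$$
So $\operatorname{Im}\langle\mathcal R_0(E+i0)g,g\rangle=0$. If $E>0$, this says that $\hat g$ vanishes on $|\xi|^{2m}=E$. For either sign of $E$, it follows that $\hat g/(|\xi|^{2m}-E)$ is a Schwartz function. Thus $Ju$ is Schwartz and $u\in L^2$.

*Step 2: structure near the origin.* The functions
$$H_{\lambda_k}\chi u_k=z_k\chi u_k+\chi f_k+[H_0,\chi]u_k \tag{7}$$
are bounded in $L^2$ and supported in $\overline{B_2}$. Apply (6) with $\sigma=\frac n2-2m+\frac14$. We obtain
$$\chi u_k=\psi_k+r_k,\qquad\psi_k=\Psi_k(\cdot/\lambda_k),\quad\Psi_k\in\mathcal N_\sigma,\qquad\|\rho_{\lambda_k}^{1/4-2m}r_k\|_2\lesssim1.$$
Hence $r_k$ and $\psi_k$ are bounded in $L^2(B_2)$, and
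$$\|r_k\|_{L^2(B_\epsilon)}\lesssim(\epsilon+\lambda_k)^{2m-1/4}. \tag{8}$$

*Step 3: dilation invariance.* Call a function *attained* if it is the limit in $L^2_{\rm loc}(\mathbb R^n\setminus\{0\})$ of $\Theta_k(\cdot/\lambda_k)$ for some zero-energy solutions $\Theta_k$. Attained functions form a vector space. We claim that, in this topology,
$$\psi_k\to h=\sum_{\sigma<d<n/2}h_d,\qquad h_d\in\mathcal P_d,$$
and that $h(t\,\cdot)$ is attained for every $t>0$.

Among zero-energy solutions, choose a complement $\mathcal M_d$ of $\{d(\psi)>d\}$ in $\{d(\psi)\ge d\}$. Then
$$\mathcal N_\sigma=\ker H\oplus\bigoplus_{\sigma<d\le n/2}\mathcal M_d,$$
and $\operatorname{lt}:\mathcal M_d\to\mathcal P_d$ is linear and injective. Fix norms on these finite-dimensional spaces, and write $\Psi_k=\Psi_{k,*}+\sum_d\Psi_{k,d}$.

For large fixed $R$, the $L^2(B_R)$ norm is a norm on $\mathcal N_\sigma$. Step 2 therefore gives $\|\Psi_k\|\lesssim\lambda_k^{-n/2}$. So $\lambda_k^{n/2}\Psi_{k,*}$ stays in a compact subset of $L^2$. It follows that $\Psi_{k,*}(\cdot/\lambda_k)\to0$ in $L^2(|x|>\epsilon)$ for every $\epsilon>0$.

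Put $\tau_k=\log(1/\lambda_k)$, $v_{k,d}=\lambda_k^d\operatorname{lt}\Psi_{k,d}$ and $h_{k,d}=(\operatorname{lt}\Psi_{k,d})(\cdot/\lambda_k)$. By (4),
$$v_{k,d}=h_{k,d}-\tau_k\Lambda h_{k,d}. \tag{9}$$
On a compact $K\subset\mathbb R^n\setminus\{0\}$, Lemma 3 and (9) give
$$\|\Psi_{k,d}(\cdot/\lambda_k)-h_{k,d}\|_{L^2(K)}\lesssim\lambda_k^{d+\epsilon_0}\|\Psi_{k,d}\|\lesssim\lambda_k^{\epsilon_0}\tau_k\|h_{k,d}\|=o(\|h_{k,d}\|).$$
The spaces $\mathcal P_d$ are linearly independent in $L^2(A_1)$, where $\psi_k$ is bounded. Hence each $h_{k,d}$ is bounded, and we may assume $h_{k,d}\to h_d$. Then each $h_d$ is attained, and $\psi_k\to h=\sum h_d$. By Fatou's lemma $h\in L^2(B_1)$, so the term with $d=n/2$, if any, vanishes.

By (9), $-v_{k,d}/\tau_k\to\Lambda h_d$. Thus $\Lambda h_d=\operatorname{lt}\Theta$ for some $\Theta\in\mathcal M_d$. Since $\Lambda h_d$ is homogeneous, $\lambda_k^{-d}\Theta(\cdot/\lambda_k)\to\Lambda h_d$. So $\Lambda h_d$ is attained, and (4) proves the claim.

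*Step 4: $u=0$.* Let $\chi_\epsilon=\chi(\cdot/\epsilon)$ and $C_\epsilon=[H_0,\chi_\epsilon]$. This is a skew-symmetric differential operator supported in $\overline{A_\epsilon}$. If $H_\lambda\psi=H_\lambda\tilde\psi=0$, then
$$\langle C_\epsilon\psi,\tilde\psi\rangle=\langle H_\lambda\chi_\epsilon\psi,\tilde\psi\rangle=0.$$
By (F1) this identity passes to attained functions. Fix $1<t<2$ and write $F^t=F(t\,\cdot)$. Step 3 gives $\langle C_\epsilon h,h^t\rangle=0$.

On $B_1\setminus\{0\}$ write $u=h+r$. By (8), $\|r\|_{L^2(B_\epsilon)}\lesssim\epsilon^{2m-1/4}$. Only orders $d\le(n-1)/2$ occur in $h$, so both $h$ and $u$ have norm $O(\epsilon^{1/2}|\log\epsilon|)$ in $L^2(B_\epsilon)$. Rescaling (F1) on annuli gives
$$\|C_\epsilon u\|_2+\|C_\epsilon h^t\|_2\lesssim\epsilon^{1/2-2m}|\log\epsilon|.$$
Consequently
$$\langle C_\epsilon u,u^t\rangle=\langle C_\epsilon u,r^t\rangle-\langle r,C_\epsilon h^t\rangle=O(\epsilon^{1/4}|\log\epsilon|).$$

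On the other hand, $(1-\chi_\epsilon)u$ is Schwartz and $(H_0-E)(1-\chi_\epsilon)u=-C_\epsilon u$. Also $H_0u^t=t^{2m}Eu^t$ away from the origin. Integrating by parts,
$$-\langle C_\epsilon u,u^t\rangle=(t^{2m}-1)E\,\langle(1-\chi_\epsilon)u,u^t\rangle.$$
Letting $\epsilon\to0$ gives $\langle u,u^t\rangle=0$. Letting $t\to1$ gives $u=0$.

*Step 5: no concentration at the origin.* We now have $Ju_k\to0$ in $L^2_{-a}$ and $[H_0,\chi]u_k\to0$ in $L^2$. Pair (7) with $\psi_k$. The left side gives zero and $z_k\to E\ne0$, so $\langle\chi u_k,\psi_k\rangle\to0$.

By (8) and the convergence $u_k\to0$ away from the origin, also $\langle\chi u_k,r_k\rangle\to0$. Adding these, $\|\chi u_k\|_2\to0$. This contradicts $\|u_k\|_{L^2_{-a}}=1$. ∎

Taking $I=\{-1,1\}$ shows that the eigenvalues of $H$ do not accumulate at zero from either side. This gives the number $\lambda_0$ of Theorem 1.

Replacing $V$ by $V_{\lambda_0}$ changes neither $\beta$ nor $s$, so **from now on we take $\lambda_0=1$**. Put $I=[4^{-2m},4^{2m}]$. By (F3), Proposition 6 holds on this $I$ with $\lambda_1=1$.

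Let $Y=H_\lambda J-JH_0=V_\lambda J+[H_0,J]$. For every $b$, the maps
$$Y:\mathcal H^{2m}_b\to L^2_{b+\beta},\qquad Y^*:L^2_b\to\mathcal H^{-2m}_{b+\beta}$$
are bounded uniformly in $0<\lambda\le1$.

**Lemma 7.** *For $0\le j\le N$ and $a>j+\frac12$, the map $E\mapsto\mathcal R_\lambda(E+i0)$ is bounded in $C^j(I;B(L^2_a,L^2_{-a}))$, uniformly in $0<\lambda\le1$.*

*Proof.* For $\operatorname{Im}z>0$, the resolvent identity gives
$$\mathcal R_\lambda=J\mathcal R_0+\mathcal R_\lambda(\chi-Y\mathcal R_0)=\mathcal R_0J+(\chi-\mathcal R_0Y^*)\mathcal R_\lambda.$$
The $z$-derivative of a resolvent is its square. Multiplying the two expressions therefore gives
$$\begin{aligned}\mathcal R_\lambda'={}&J\mathcal R_0'J+(J\mathcal R_0\chi-J\mathcal R_0'Y^*)\mathcal R_\lambda+\mathcal R_\lambda(\chi\mathcal R_0J-Y\mathcal R_0'J)\\&+\mathcal R_\lambda\big(\chi^2-\chi\mathcal R_0Y^*-Y\mathcal R_0\chi+Y\mathcal R_0'Y^*\big)\mathcal R_\lambda.\end{aligned}$$

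Differentiate $j-1$ times. Each term is a product of resolvent derivatives of total order at most $j$, and the derivatives of $\mathcal R_\lambda$ that occur have order less than $j$. Adjacent factors, of orders $i_1$ and $i_2$, are separated by $\chi$, $\chi^2$, $Y$ or $Y^*$. These gain the weight $\beta>N+1\ge i_1+i_2+1$, which is enough to compose the two factors. By (F2), the free factors recover the derivatives lost through $Y$ and $Y^*$.

By induction on $j$, starting from Proposition 6 and (F3), each derivative extends continuously to $I$ with uniform bounds. ∎

Let $\chi_*(\xi)=\chi(\xi)-\chi(2\xi)$. For $\frac14<|\xi|<4$ put $\phi^\lambda_\xi(y)=\phi_{\lambda\xi}(y/\lambda)$, and define
$$\Phi_\lambda(y)=\big\|\xi\mapsto\chi_*(\xi)\phi^\lambda_\xi(y)\big\|_{M_1}.$$

**Lemma 8.** *The following hold uniformly in $0<\lambda\le1$.*

1. *$\|\partial_\xi^\gamma\phi^\lambda_\xi\|_{L^2(B_3)}\lesssim1$ for $|\gamma|\le N$ and $\frac14<|\xi|<4$.*
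2. *$\int|V_\lambda|J\Phi_\lambda\,dy\lesssim\lambda^\delta$.*
3. *$\int\rho_\lambda^{c-n}\chi\Phi_\lambda\,dy\lesssim1$ for each $c>s$.*

*Proof.* Let $E=|\xi|^{2m}$. Since $V_\lambda e_\xi=(H_\lambda-E)\chi e_\xi+Ye_\xi$, we have
$$\phi^\lambda_\xi=Je_\xi+w_\xi,\qquad w_\xi=-\mathcal R_\lambda(E+i0)Ye_\xi.$$
Fix $a$ with $N+\frac12<a<\beta-\frac n2$. The function $Y\partial_\xi^\gamma e_\xi$ is bounded in $L^2_{a-|\gamma|}$. Lemma 7 and the Leibniz rule give $\|\partial_\xi^\gamma w_\xi\|_{L^2_{-a}}\lesssim1$ for $|\gamma|\le N$. This proves part 1.

Multiplication by $e^{iy\cdot\xi}$ preserves multiplier norms. Hence $\Phi_\lambda(y)\lesssim1+\|\chi_*(\xi)w_\xi(y)\|_{\mathcal H^N_\xi}$, and the last term is bounded in $L^2_{-a}(dy)$. Since $|V_\lambda|J\lesssim\lambda^\delta\langle y\rangle^{-\beta}$, part 2 follows by Cauchy–Schwarz.

For part 3, take $s<\sigma<\min(c,s+\frac12)$ and put $u_\gamma=\partial_\xi^\gamma\phi^\lambda_\xi$. Differentiating $(H_\lambda-E)\phi^\lambda_\xi=0$ shows that $(H_\lambda-E)u_\gamma$ is a combination, with bounded coefficients, of the $u_{\gamma'}$ with $|\gamma'|<|\gamma|$. By part 1 and (F1), $[H_0,\chi]u_\gamma$ is bounded in $L^2$, and it is supported in $\overline{A_1}$.

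Lemma 5 and induction on $|\gamma|$ give $\|\chi u_\gamma\|_{\sigma,\lambda}\lesssim1$ for $|\gamma|\le N$. Hence $\|\chi\Phi_\lambda\|_{\sigma,\lambda}\lesssim1$. Since $\|\rho_\lambda^{c-\sigma-n/2}\|_{L^2(B_2)}\lesssim1$, Cauchy–Schwarz finishes the proof. ∎

## 5. Boundedness

For a symbol $S(\eta,\xi)$, $0<\varepsilon<1$ and $\hat f\in C_c^\infty(\mathbb R^n\setminus\{0\})$, define
$$\widehat{K_\varepsilon f}(\eta)=\int\frac{S(\eta,\xi)\hat f(\xi)}{|\eta|^{2m}-(1+i\varepsilon)|\xi|^{2m}}\,d\xi,\qquad[S]_p=\sup_\varepsilon\|K_\varepsilon\|_{L^p\to L^p}.$$
Let $T(\eta,\xi)=\int e^{-iy\cdot\eta}V(y)\phi_\xi(y)\,dy$. Take $S=T(\eta,\xi)b(\xi)$, where $b=\chi$ or, if $H$ has no positive eigenvalues, $b=J$. By (2) and (F2), $(2\pi)^{-n}K_\varepsilon f\to(1-W_-)b(D)f$ as tempered distributions. So it suffices to estimate $[Tb]_p$.

Call $\nu$ *admissible* if $-n/p'<\nu<2m-n/p'$.

**Lemma 9.** *If $1<p<\infty$ and $\nu$ is admissible, then*
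$$\big[\,|\eta|^\nu|\xi|^{2m-n-\nu}b_1(\eta)b_2(\xi)\,\big]_p\lesssim\|b_1\|_{M_p}\|b_2\|_{M_p}.$$

*Proof.* The multipliers factor out, so take $b_1=b_2=1$. Let $f_0$ be the radial average of $f$; then $\|f_0\|_p\le\|f\|_p$. Substituting $|\xi|=t|\eta|$ and inverting the Fourier transform gives
$$K_\varepsilon f(x)=|\mathbb S^{n-1}|\int_0^\infty\frac{t^{2m-\nu-n}}{1-(1+i\varepsilon)t^{2m}}\,f_0(x/t)\,\frac{dt}t.$$
The map $f_0\mapsto e^{n\tau/p}f_0(e^\tau)$ identifies radial $L^p$ functions with $L^p(\mathbb R)$. It turns this operator into a multiple of convolution with
$$\frac{e^{\kappa\tau}}{1-(1+i\varepsilon)e^{2m\tau}},\qquad\kappa=2m-\nu-\frac n{p'}\in(0,2m).$$
Uniformly in $\varepsilon$, this kernel decays exponentially for $|\tau|\ge1$, and it equals $-(2m\tau+i\varepsilon)^{-1}+O(1)$ for $|\tau|<1$. So it differs from $-\mathbf 1_{\{\varepsilon<|\tau|<1\}}(2m\tau)^{-1}$ by a function of bounded $L^1$ norm. Truncated Hilbert transforms are uniformly bounded on $L^p(\mathbb R)$. ∎

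### 5.1 Sufficiency in Theorem 1

The case $p=2$ is trivial. Let $1<p<n/s$. Choose $\theta\ne n-2m$ with
$$\max\{s,\ n/p-2m\}<\theta<n/p,$$
and put $\nu=\theta+2m-n$. Then $\nu$ is admissible and nonzero. Fix $0<\mu<\min\{\theta-s,\delta,1\}$.

Below, $\lambda$ runs over $1,\frac12,\frac14,\dots$, so that $\chi(\xi)=\sum_\lambda\chi_*(\xi/\lambda)$ for $\xi\ne0$. A change of variables gives
$$T(\eta,\xi)\chi(\xi)=\sum_\lambda\lambda^{2m-n}\chi_*(\xi/\lambda)\int e^{-iy\cdot\eta/\lambda}\,V_\lambda(y)\,\phi^\lambda_{\xi/\lambda}(y)\,dy. \tag{10}$$
Powers of $|\xi|$ are smooth on the support of $\chi_*$. So for every admissible $\nu'$, Lemma 9 gives
$$\big[\lambda^{2m-n}\chi_*(\xi/\lambda)\,|\eta/\lambda|^{\nu'}b(\eta)\,\phi^\lambda_{\xi/\lambda}(y)\big]_p\lesssim\|b\|_{M_p}\Phi_\lambda(y). \tag{11}$$

**Case $\nu>0$.** Every $\nu'\in[0,\nu]$ is admissible. Insert $1=J(y)+\chi(y)$ into (10). By (11) with $\nu'=0$ and Lemma 8(2), the part containing $J(y)$ contributes at most $C\sum_\lambda\lambda^\delta<\infty$.

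In the part containing $\chi(y)$, write
$$e^{-iy\cdot\eta/\lambda}=\sum_{|\alpha|<\nu}\frac{(-iy)^\alpha(\eta/\lambda)^\alpha}{\alpha!}+|\eta/\lambda|^\nu b_y(\eta/\lambda).$$
We have $\|b_y\|_{M_p}\lesssim|y|^\nu$. Indeed, by scaling we may take $|y|=1$. Then $\chi b_y$ is a Mikhlin symbol, and $Jb_y$ is the sum of a Mikhlin symbol and $e^{-iy\cdot\eta}$ times a Mikhlin symbol.

By (11), (3) and Lemma 8(3), the Taylor remainders contribute at most a constant times
$$\sum_\lambda\int|y|^\nu|V_\lambda|\chi\Phi_\lambda\,dy\lesssim\sum_\lambda\lambda^\mu\int\rho_\lambda^{\theta-\mu-n}\chi\Phi_\lambda\,dy<\infty.$$

The polynomial terms involve the moments
$$c_\alpha^\lambda(\xi)=\int y^\alpha\chi V_\lambda\phi^\lambda_\xi\,dy=\int\phi^\lambda_\xi\,\big(|\xi|^{2m}-H_0\big)(y^\alpha\chi)\,dy.$$
The second equality uses the equation for $\phi^\lambda_\xi$. By Lemma 8(1), these moments are bounded in $C^N$ on $\frac14<|\xi|<4$, uniformly in $\lambda$. Therefore
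$$\mathfrak m_\alpha(\xi)=\sum_\lambda|\xi/\lambda|^{n+|\alpha|-2m}\chi_*(\xi/\lambda)\,c_\alpha^\lambda(\xi/\lambda)$$
satisfies the Mikhlin–Hörmander condition. The total contribution of the index $\alpha$ to (10) is a constant times
$$|\eta|^{|\alpha|}|\xi|^{2m-n-|\alpha|}\,(\eta/|\eta|)^\alpha\,\mathfrak m_\alpha(\xi),$$
and Lemma 9 applies to it. Thus $[T\chi]_p<\infty$.

**Case $\nu<0$.** Since $\theta>0$, we have $0<\mu-\nu<1+n-2m<\delta$. For $L\ge1$, multiply (10) by $\chi(\eta/L)$. Apply (11) with $\nu'=\nu$ and
$$b(\eta)=\lambda^\nu|\eta|^{-\nu}\chi(\eta/L)e^{-iy\cdot\eta/\lambda},\qquad\|b\|_{M_p}\le C_L\lambda^\nu.$$
Using Lemma 8, and (3) with the exponent $\mu-\nu$, we get
$$[\chi(\eta/L)\,T\,\chi(\xi)]_p\le C_L\sum_\lambda\Big(\lambda^{\nu+\delta}+\lambda^\mu\int\rho_\lambda^{\theta-\mu-n}\chi\Phi_\lambda\,dy\Big)<\infty.$$
So $\chi(D/L)Z$ is bounded on $L^p$, where $Z=W_-\chi(D)$.

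To remove the cutoff, put $B=H_0\chi(D/2)$ and $\Gamma=J(D/L)H_0^{-1}$. Intertwining gives $H_0Z+VZ=ZB$. Hence
$$Z=\chi(D/L)Z+\Gamma(ZB-VZ).$$
On both $L^2$ and $L^p$, the operators $B$ and $V$ are bounded, and $\Gamma$ has norm $O(L^{-2m})$. For large $L$, the map $F\mapsto\Gamma(FB-VF)$ is therefore a contraction in both operator norms. The resulting Neumann series converges to $Z$ on $L^2$, and it also converges on $L^p$. So $Z$ is bounded on $L^p$. ∎

### 5.2 High energies

**Lemma 10.** *If $n\le2m$ and $H$ has no positive eigenvalues, then $W_-J(D)$ is bounded on $L^p$ for $1<p<\infty$.*

*Proof.* Now $\nu=0$ is admissible for every $p$. Write $\phi_\xi=e_\xi+q_\xi$. By Lemma 9,
$$[TJ]_p\lesssim\int|V(y)|\,\big\||\xi|^{n-2m}J(\xi)\big(e^{iy\cdot\xi}+q_\xi(y)\big)\big\|_{M_p}\,dy.$$
By Mikhlin's theorem, the term $e^{iy\cdot\xi}$ contributes $O(\|V\|_1)$.

The high-energy bound in (F2) also holds for $\mathcal R$ when $j\le N$. For $j=0$ this follows from a Neumann series and (F3). For $j\ge1$ use $\mathcal R'=(1-\mathcal RV)\mathcal R_0'(1-V\mathcal R)$ and count weights as in Lemma 7. With $a$ as in Lemma 8, we obtain
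$$\|\partial_\xi^\gamma q_\xi\|_{L^2_{-a}}\lesssim|\xi|^{1-2m}\qquad(|\xi|\ge1,\ |\gamma|\le N).$$

For $\lambda=2,4,8,\dots$ put $b_{\lambda,y}(\xi)=|\xi|^{n-2m}\chi_*(\xi/\lambda)q_\xi(y)$. Bounding the $M_1$ norm by the $\mathcal H^N$ norm and using Cauchy–Schwarz in $y$,
$$\int|V(y)|\,\|b_{\lambda,y}\|_{M_1}\,dy\lesssim\lambda^{n-2m}\,\lambda^{1-2m}\,\lambda^{n/2}.$$
This is summable unless $(m,n)=(1,2)$, when it is $O(1)$.

In that case $q_\xi=-\mathcal R_0(|\xi|^2+i0)V\phi_\xi$. The free kernel is $O((|\xi||x-y|)^{-1/2})$, and $V\phi_\xi$ is bounded in $L^2_1$. Hence $\|b_{\lambda,y}\|_\infty\lesssim\lambda^{-1/2}$. With $\vartheta=|1-2/p|<1$, the Riesz–Thorin theorem and Hölder's inequality give
$$\int|V|\,\|b_{\lambda,y}\|_{M_p}\,dy\lesssim\lambda^{-(1-\vartheta)/2},$$
which is summable. ∎

## 6. Necessity

Suppose that $Z=W_-\chi(D)$ is bounded on $L^p$, where $1<p<\infty$, and that (1) fails. Then $p>2$, and there is a zero-energy solution $\psi$ whose order $d$ satisfies
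$$n/p\le d\le n/p'.$$

Choose a real $G\in C_c^\infty(\mathbb R)$ that equals $1$ near zero, satisfies $G(|\xi|^{2m})=\chi(\xi)$, and vanishes at the negative eigenvalues of $H$. This is possible because they do not accumulate at zero. Let $P$ be the orthogonal projection onto $\ker H$. Since $H$ has no eigenvalue in $(0,4^{2m}]$, (F3) and intertwining give
$$G(H)=P+ZW_-^*,\qquad G(H)^2=P+ZZ^*. \tag{12}$$

**Case $d>n/2$.** Here $\psi\in\ker H$. Since $p'<2\le n/s$, Section 5.1 shows that $Z$ is bounded on $L^{p'}$. By assumption, so is $Z^*$.

The operator $G(H)$ preserves $L^2_k$ for every integer $k\ge0$. Indeed, commuting powers of $x$ through the resolvent gives $\|\mathcal R(z)\|_{L^2_k\to L^2_k}\lesssim|\operatorname{Im}z|^{-k-1}$ for bounded $z$, and the Helffer–Sjöstrand formula applies.

As $L^2_k\subset L^{p'}$ for large $k$, (12) gives $Pf\in L^{p'}$ for all $f\in C_c^\infty$. Since $\ker H$ is finite-dimensional, $P(C_c^\infty)=\ker H$. Thus $\psi\in L^{p'}$, contradicting (5).

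**Case $d\le n/2$.** The number $-d$ is a negative root of some $Q_\ell$, so $d\ge n-2m$. Hence $n\le4m$, and
$$\vartheta:=\frac n{2m}\Big(\frac12-\frac1p\Big)<1.$$

Let $u\in\mathcal H^{2m}$. The Gagliardo–Nirenberg inequality and intertwining give
$$\|W_-^*u\|_p\lesssim\|W_-^*u\|_2^{1-\vartheta}\|H_0W_-^*u\|_2^\vartheta\le\|u\|_2^{1-\vartheta}\|Hu\|_2^\vartheta.$$
Since $1-G$ vanishes near zero, we also have
$$\|(1-G(H))u\|_p\lesssim\|(1-G(H))u\|_{\mathcal H^{2m}}\lesssim\|Hu\|_2.$$
By (12) and the assumed bound for $Z$,
$$\|u-Pu\|_p\lesssim\|u\|_2^{1-\vartheta}\|Hu\|_2^\vartheta+\|Hu\|_2. \tag{13}$$

Apply this to $u_R=\chi(\cdot/R)\psi$ with $R\to\infty$. By Lemma 3, $\|u_R\|_2\lesssim R^{n/2-d}$ if $d<n/2$, and $\|u_R\|_2\lesssim(\log R)^{1/2}$ if $d=n/2$. Since $|V|\lesssim R^{-2m}$ near $A_R$, rescaling (F1) gives
$$\|Hu_R\|_2=\|[H_0,\chi(\cdot/R)]\psi\|_2\lesssim R^{n/2-d-2m}.$$
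Now $n/2-2m\vartheta=n/p$. So the right side of (13) stays bounded if $d=n/p$, and it tends to zero if $d>n/p$.

On any fixed ball, $u_R=\psi$ for large $R$, so $Pu_R$ is bounded in $L^2$ of that ball. For a large ball this is a norm on $\ker H$. Along a subsequence, therefore, $Pu_R\to\psi_0\in\ker H$. By Fatou's lemma $\psi-\psi_0\in L^p$, and $\psi-\psi_0=0$ if $d>n/p$.

But $d(\psi_0)>n/2\ge d$, so $\psi-\psi_0$ is a zero-energy solution of order exactly $d$. It is nonzero, which excludes $d>n/p$. If $d=n/p$, it is not in $L^p$ by (5). This contradiction completes the proof of Theorem 1. ∎

**Proof of Theorem 2.** Since $H$ has no positive eigenvalues, we may take $\lambda_0=1$. The operator $W_-J(D)$ is bounded on $L^p$ for all $1<p<\infty$, by Lemma 10 if $n\le2m$ and by (F4) if $n>2m$. So $W_-$ is bounded on $L^p$ exactly when $W_-\chi(D)$ is, and Theorem 1 applies. ∎
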